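\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\N{\mathbb{N}}
\def\PP{\mathbb{P}}\def\EE{\mathbb{E}}
\def\HH{\mathcal{H}}\def\BB{\mathcal{B}}\def\KK{\mathcal{K}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Optimal estimates for sharp maximal functions]{Optimal estimates for sharp maximal functions in terms of moduli of smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find how small the modulus of smoothness $\omega_k(f,t)$ of a function on $\R^d$ can be when the distribution of its sharp maximal function is prescribed. The answer is one inequality, valid for all $k$ and $d$, which contains the estimates for $f^{\#}$ of DeVore, Kolyada and Dom\'inguez--Tikhonov. It holds in $L_p$ for every $0<p<\infty$ and in every rearrangement-invariant Banach function space. Every distribution is realized, up to constants, by a function for which it is an equivalence at all scales. We also treat the whole Lorentz scale, where the spaces $L_{1,q}$ need a different formula. Applications include a limiting Sobolev inequality for $0<p<1$. The proofs rest on self-correction of approximate polynomials and on a projection estimate.
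\end{abstract}

\maketitle

\section{Notation}

Functions on $\R^d$ are real-valued, and we work with Borel representatives. Cubes are open and axis-parallel. We write $|E|$ for Lebesgue measure, $f^*$ for the non-increasing rearrangement, and $f^{**}(u)=u^{-1}\int_0^uf^*$. The normalized Lebesgue measure on the ball $B_R=\{|h|\le R\}$ is $\PP_R$, and $\EE_R$ is the corresponding mean. Unless stated otherwise, the constants $c$, $C$ and those hidden in $\lesssim$, $\asymp$ depend only on $d,k,p,q$ and the parameter $s$ below.

\subsection{Maximal functions}
For locally integrable $f$, put
\[
f^{\#}(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Q|f-f_Q|,\qquad f_Q=\frac1{|Q|}\int_Qf.
\]
Fix $0<s\le1/4$. The local sharp maximal function \cite{St,JT} of a measurable $f$ is $M_s^{\#}f(x)=\sup_{Q\ni x}\osc_s(f,Q)$, where
\[
\osc_s(f,Q)=\inf_{a\in\R}\,\inf\big\{\alpha\ge0:|\{y\in Q:|f(y)-a|>\alpha\}|<s|Q|\big\}.
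\]
It is the finer of the two, since for small $s$ (see \cite[Lemma 3.4]{JT})
\begin{equation}\label{JT}
f^{\#*}\asymp(M_s^{\#}f)^{**}.
\end{equation}
By Vitali's lemma, if $\varphi\ge0$ and $U$ is a union of cubes with $\int_Q\varphi\ge\theta|Q|$, then
\begin{equation}\label{Vit}
|U|\le3^d\theta^{-1}\int_{\R^d}\varphi .
\end{equation}
In particular,
\begin{equation}\label{weak}
|\{M_s^{\#}f>\lambda\}|\le3^ds^{-1}|\{|f|>\lambda\}|.
\end{equation}

\subsection{Function spaces}
For $0<p<\infty$ and $0<q\le\infty$, the Lorentz quasi-norm is
\begin{equation}\label{Lor}
\|f\|_{p,q}=\|u^{1/p}f^*(u)\|_{L_q(du/u)}\asymp\big\|\big(2^m|\{|f|>2^m\}|^{1/p}\big)_{m\in\Z}\big\|_{\ell_q}.
\end{equation}
Sums and integrals are read as suprema when $q=\infty$. An \emph{r.i.\ space} $X$ is a rearrangement-invariant Banach function space on $\R^d$ in the sense of \cite{BS}, and $\bar X$ is its representation on $(0,\infty)$. For $k\in\N$,
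\[
\Delta_h^kf(x)=\sum_{i=0}^k(-1)^{k-i}\binom ki f(x+ih),\qquad\omega_k(f,t)_X=\sup_{|h|\le t}\|\Delta_h^kf\|_X .
\]
For $X=L_{p,q}$ we write $\omega_k(f,t)_{p,q}$. We put
\[
\kappa=k\quad(p\ge1),\qquad\kappa=k-1+1/p\quad(0<p<1).
\]
This is the classical saturation order of $\omega_k$ in $L_p$; see \cite{PP}.

\subsection{Levels}
A positive sequence is \emph{lacunary} if each term is at least twice the preceding one. Throughout, $(\lambda_j)_{j\in\Z}$ is an arbitrary lacunary sequence, for instance $\lambda_j=2^j$, and no constant depends on it. For $g\ge0$ let
\[
\mu(g)=\big(|\{g>\lambda_j\}|\big)_{j\in\Z}.
\]
Given a non-increasing sequence $\mu=(\mu_j)$ and $t>0$, define $w_j=\min\{1,t\mu_j^{-1/d}\}$ and
\[
\Phi_{p,q}(\mu,t)=\big\|\big(\lambda_j\mu_j^{1/p}w_j^{\kappa}\big)_j\big\|_{\ell_q},\qquad
\Psi_{\mu,t}=\sum_j\lambda_jw_j^k\chi_{(0,\mu_j)} .
\]
Indices with $\mu_j\in\{0,\infty\}$ are always omitted. For $f\in L_{p,q}$ all terms of $\mu(M_s^\#f)$ are finite, and so are those of $\mu(f^\#)$ if $p>1$. We also use
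\begin{equation}\label{abb}
\alpha_j=\lambda_jw_j^k,\qquad\beta_j=\lambda_jw_j^{k-1},\qquad b_j=\alpha_j\mu_j=\beta_j\mu_jw_j .
\end{equation}
Since $w_j$ is non-decreasing, $(\alpha_j)$ and $(\beta_j)$ are lacunary.

\section{Optimal estimates of the maximal functions}

\subsection{Estimates in terms of moduli of smoothness}
DeVore proved that $f^{\#*}(t)\lesssim\sup_{u>t}u^{-1/p}\omega_1(f,u)_p$ on the real line; see \cite[Section 2.1]{DT}. Dom\'inguez and Tikhonov \cite[Theorem 2.1]{DT} strengthened this as follows. For $1<p<\infty$ and $0<q\le\infty$,
\begin{align}
\|f^{\#*}\chi_{(0,t^d)}\|_{p,q}&\lesssim t^{d/p}\sup_{u>t}u^{-d/p}\omega_k(f,u)_{p,q}&&\text{if }k>d/p,\label{DT1}\\
\|f^{\#*}\chi_{(0,t^d)}\|_{p,q}&\lesssim\omega_k(f,t)_{p,q}&&\text{if }k\le d/p.\label{DT2}
\end{align}
They observed that the supremum in \eqref{DT1} cannot simply be deleted, and they showed sharpness on a family of trigonometric series in one variable.

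For $k=1$ and $q=p>1$ there is also an estimate of Kolyada \cite{K87}, for which we rely on the account in \cite[Remark 2.3(vi)]{DT}. It bounds $\sum_{n\ge j}2^{-nd}f^{\#*}(2^{-nd})^p$ by $C\omega_1(f,2^{-j})_p^p$, provided that one sums only over the $n$ at which the sequence $f^{\#*}(2^{-nd})$ changes. A second inequality of Kolyada \cite{K89}, for $f^*$ with $k=1$ and $p\ge1$, involves the scales on both sides of $t$. Work in general r.i.\ spaces has centred on the oscillation $f^{**}-f^*$; see \cite{MM,Ma}.

Our first theorem combines the two features of Kolyada's inequalities for all $k$, and extends the range to all $p>0$. Consider the condition
\begin{equation}\tag{R}\label{R}
p\ne1,\qquad\text{or}\qquad p=q=1,\qquad\text{or}\qquad p=1,\ q<1,\ k\ge d .
\end{equation}

\begin{thm}\label{T1}
Let $k\in\N$, $0<p<\infty$ and $0<q\le\infty$ satisfy \eqref{R}. Let $f$ be measurable and $\mu=\mu(M_s^\#f)$. Then $\Phi_{p,q}(\mu,t)\lesssim\omega_k(f,t)_{p,q}$ for all $t>0$, that is,
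\begin{equation}\label{main}
\Big(\sum_{\mu_j\le t^d}\big(\lambda_j\mu_j^{1/p}\big)^q+t^{\kappa q}\sum_{\mu_j>t^d}\big(\lambda_j\mu_j^{1/p-\kappa/d}\big)^q\Big)^{1/q}\lesssim\omega_k(f,t)_{p,q}.
\end{equation}
If $p>1$ and $f$ is locally integrable, the same holds with $\mu=\mu(f^\#)$. If \eqref{R} fails, then \eqref{main} is false.
\end{thm}

In the Banach setting nothing has to be assumed about the space, in particular about its Boyd indices.

\begin{thm}\label{T2}
Let $k\in\N$, let $f$ be measurable and $\mu=\mu(M_s^\#f)$. For all $t,\tau>0$,
\begin{equation}\label{maj}
\int_0^\tau\Psi_{\mu,t}(u)\,du\le C\,\EE_t\int_0^\tau(\Delta_h^kf)^*(u)\,du .
\end{equation}
Hence $\|\Psi_{\mu,t}\|_{\bar X}\le C\omega_k(f,t)_X$ for every r.i.\ space $X$, with $C=C(d,k,s)$.
\end{thm}

Both theorems can be reversed, for every distribution and at all scales at once.

\begin{thm}\label{T3}
Let $k\in\N$, and let $\mu$ be a non-increasing sequence in $[0,\infty)$ with $\mu_j\to0$ as $j\to+\infty$. There are functions $F_1,F_2$, each satisfying
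\begin{equation}\label{lev}
\tfrac12\mu_j\le|\{M_s^\#F>\lambda_j\}|\le C\mu_j\qquad(j\in\Z),
\end{equation}
such that for all $t>0$:
\begin{enumerate}[\upshape(i)]
\item $\omega_k(F_1,t)_X\asymp\|\Psi_{\mu,t}\|_{\bar X}$ for every r.i.\ space $X$;
\item $\omega_k(F_1,t)_{p,q}\asymp\Phi_{p,q}(\mu,t)$ if $p\ge1$ and \eqref{R} holds;
\item $\omega_k(F_2,t)_{p,q}\asymp\Phi_{p,q}(\mu,t)$ if $0<p<1$, $0<q\le\infty$.
\end{enumerate}
Both functions also satisfy $|\{F^\#>\lambda_j\}|\ge\mu_j/2$ and $\|F\|_{p,q}\lesssim\|(\lambda_j\mu_j^{1/p})\|_{\ell_q}$.
\end{thm}

\begin{rem}
(i) Take $f\in L_{p,q}$, $\lambda_j=2^j$ and $\mu=\mu(M_s^\#f)$, and assume \eqref{R}. By Theorems \ref{T1} and \ref{T3}, $\Phi_{p,q}(\mu,t)$ is the least order of the modulus among all functions whose level sets have measures comparable to $\mu$. For small $s$, the extremal function has $F^{\#*}\asymp f^{\#*}$ by \eqref{JT}.

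(ii) Inequality \eqref{main} implies \eqref{DT1} and \eqref{DT2}; see Corollary \ref{C1}. It is strictly stronger than \eqref{DT1}. To see this, let $k>d/p$, $p>1$, and consider the data
\[
f^{\#*}(u)\asymp\min\{1,1/u\},\qquad\omega_k(f,t)_{p,q}\asymp R^{d/p}\min\{1,t/R\}^k .
\]
They satisfy \eqref{DT1} uniformly in $R\ge1$. On the other hand, some level $\lambda\asymp1$ has measure $\asymp1$, so \eqref{main} with $t=1$ forces $R\lesssim1$.

(iii) Kolyada's estimate for $f^\#$ follows as well, now for every $k$. If $\lambda=f^{\#*}(2^{-nd})<f^{\#*}(2^{-(n+1)d})$, then $|\{f^\#>\lambda\}|\asymp2^{-nd}$. In each dyadic range of $\lambda$ the smallest such $n$ dominates the others, and these levels form two lacunary sequences.

(iv) One cannot use $f^\#$ in \eqref{main} for $p<1$, or for $p=1$ and $q<\infty$. Letting $t\to\infty$ would give $f^\#\in L_{p,q}$ for $0\neq f\in C_0^\infty$, whereas $f^\#(x)\ge c_f|x|^{-d}$ at infinity.

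(v) Theorem 2.1 of \cite{DT} also contains two estimates of $f^{**}$ for $p=1$. They involve no sharp maximal function, and we do not claim to improve them.
\end{rem}

\subsection{The spaces $L_{1,q}$}
When $p=1$, the mass $b_j$ from \eqref{abb} can be placed at any heights of $|\Delta_h^kf|$ between $\alpha_j$ and $\beta_j$. The $L_1$ norm does not depend on this choice, but the $L_{1,q}$ quasi-norm does. Call a finite non-empty set $D_j\subset\Z$ \emph{admissible} if
\[
\alpha_j\le2^m\le4\beta_j/\#D_j\qquad\text{for all }m\in D_j,
\]
and let
\[
\Lambda_q(\mu,t)=\inf\Big\|\sum_j\frac{b_j}{\#D_j}\chi_{D_j}\Big\|_{\ell_q(\Z)},
\]
the infimum being taken over all families of admissible sets. Note that $\Lambda_1=\Phi_{1,1}$.

\begin{thm}\label{T4}
Let $k\in\N$, $0<q\le\infty$ and $t>0$. Every measurable $f$ satisfies
\[
\Lambda_q\big(\mu(M_s^\#f),t\big)\lesssim\omega_k(f,t)_{1,q}.
\]
Conversely, for every $\mu$ as in Theorem \ref{T3} there is $F$ with \eqref{lev} and $\omega_k(F,t)_{1,q}\lesssim\Lambda_q(\mu,t)$.
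\end{thm}

Here, unlike in Theorem \ref{T3}, the function $F$ depends on $t$. We do not know whether this can be avoided when \eqref{R} fails.

\section{Applications and discussions}

\subsection{DeVore-type inequalities for all exponents}
The next result extends \eqref{DT1} to $0<p\le1$ and weakens the norm under the supremum.

\begin{cor}\label{C1}
Let $k\in\N$, $0<p<\infty$, $0<q\le\infty$ and $f\in L_{p,q}$. Let $g=M_s^\#f$; if $p>1$, we also allow $g=f^\#$. Then
\[
\|g^*\chi_{(0,t^d)}\|_{p,q}\lesssim\omega_k(f,t)_{p,q}+t^{d/p}\sup_{u>t}u^{-d/p}\omega_k(f,u)_{p,\infty}.
\]
The last term can be omitted if $\kappa\le d/p$ and \eqref{R} holds.
\end{cor}

\subsection{A limiting Sobolev inequality}
\begin{cor}\label{C2}
Assume \eqref{R} and $1/r=1/p-\kappa/d>0$. For $f\in L_{p,q}$ and $t>0$,
\[
\Big(\int_0^{t^d}\big(u^{1/p}f^*(u)\big)^q\frac{du}u\Big)^{1/q}+t^\kappa\Big(\int_{t^d}^\infty\big(u^{1/r}f^*(u)\big)^q\frac{du}u\Big)^{1/q}\lesssim\omega_k(f,t)_{p,q}.
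\]
In particular, $\|f\|_{r,q}\lesssim\liminf_{t\to0}t^{-\kappa}\omega_k(f,t)_{p,q}$.
\end{cor}

For $p>1$ and for $p=q=1$ this is known; see \cite[Remark 2.3(ii)]{DT} and \cite{K89,DT2}. For $0<p<1$ it is a Sobolev inequality at the saturation order $k-1+1/p$, which we have not met in the literature.

\subsection{Functions with a given majorant of the modulus}
The next theorem describes which functions lie below some $(M_s^\#f)^*$ when a majorant of the modulus is given.

\begin{thm}\label{T5}
Assume \eqref{R} and take $\lambda_j=2^j$. Let $\omega>0$ be bounded and non-decreasing on $(0,\infty)$, with $t^{-\kappa}\omega(t)$ non-increasing. Let $g\ge0$ be finite, non-increasing and right-continuous on $(0,\infty)$, with $g(\infty)=0$. Then there is $f\in L_{p,q}$ with
\[
(M_s^\#f)^*\ge g\qquad\text{and}\qquad\sup_{t>0}\omega_k(f,t)_{p,q}/\omega(t)<\infty
\]
if and only if, for some $A<\infty$ and all $t>0$,
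\begin{align}
\Phi_{p,q}(\mu(g),t)&\le A\,\omega(t)&&\text{in the case }\kappa\le d/p,\label{c1}\\
\|g\chi_{(0,t^d)}\|_{p,q}&\le A\,t^{d/p}\sup_{u\ge t}u^{-d/p}\omega(u)&&\text{in the case }\kappa>d/p.\label{c2}
\end{align}
For $p>1$ one may replace $M_s^\#f$ by $f^\#$.
\end{thm}

So \eqref{DT1} is the exact upper envelope for $f^{\#*}$, in every dimension and for every such majorant. For $k>d/p$, the additional information in \eqref{main} is that the modulus also restricts the scales at which $f^{\#*}$ can change.

\section{Estimates at a single level}

We write $G_h=|\Delta_h^kf|$. The first lemma is standard and holds on any measure space.

\begin{lem}\label{L1}
If $(\gamma_j)$ is lacunary, $0<p<\infty$ and $0<q\le\infty$, then
\[
\text{\upshape(a)}\ \ \big\|\big(\gamma_j|\{|\varphi|>\gamma_j\}|^{1/p}\big)\big\|_{\ell_q}\lesssim\|\varphi\|_{p,q},\qquad
\text{\upshape(b)}\ \ \Big\|\sum_j\gamma_j\chi_{U_j}\Big\|_{p,q}\lesssim\big\|\big(\gamma_j|U_j|^{1/p}\big)\big\|_{\ell_q}.
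\]
\end{lem}

\begin{proof}
Each interval $[2^m,2^{m+1})$ contains at most one $\gamma_j$, so (a) follows from \eqref{Lor}. The set where the sum in (b) exceeds $2^m$ lies in the union of the $U_j$ with $\gamma_j>2^{m-1}$. Its measure times $2^{mp}$ is therefore at most $\sum_{\gamma_j>2^{m-1}}(2^m/\gamma_j)^p\gamma_j^p|U_j|$. It remains to use that convolution with a geometric sequence is bounded on $\ell_{q/p}$.
\end{proof}

The next lemma adapts the self-correction argument of Rubinfeld and Sudan \cite{RS} from polynomial testing. An approximate version over the reals appears in \cite{ABFKY}. No integrability of $f$ is needed.

\begin{lem}\label{L2}
There is $\delta=\delta(d,k)\in(0,1/4)$ with the following property. Let $\alpha,R>0$, and suppose that the set
\begin{equation}\label{A}
A=\big\{x\in\R^d:\PP_R\{H:G_H(x)>\alpha\}>\delta\big\}
\end{equation}
has measure at most $\delta|B_R|$. Then there is a locally bounded Borel function $\tilde f$ such that, for every $x$,
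\begin{gather}
\PP_R\{H:G_H(x)\ge|f(x)-\tilde f(x)|\}\ge1/2,\label{cor1}\\
|\Delta_h^k\tilde f(x)|\le4^{k+1}\alpha\qquad(|h|\le R/2).\label{cor2}
\end{gather}
In particular, $|f-\tilde f|\le\alpha$ outside $A$.
\end{lem}

\begin{proof}
Let $a_i=(-1)^{i+1}\binom ki$ and $T_Hf(x)=\sum_{i=1}^ka_if(x+iH)$, so that $|f-T_Hf|=G_H$. Define $\tilde f(x)$ as the least median of $H\mapsto T_Hf(x)$ with respect to $\PP_R$. This is a Borel function, and \eqref{cor1} holds by the definition of a median. Call a pair $(y,H)$ \emph{bad} if $G_H(y)>\alpha$.

Fix $x$, and let $H,H'$ be independent and uniform in $B_R$. For $1\le i\le k$, the point $x+iH$ lies in $A$ with probability at most $\delta$. Hence $(x+iH,H')$ is bad with probability at most $2\delta$. It follows that $|T_Hf(x)-T_HT_{H'}f(x)|\le2^k\alpha$ outside an event of probability $2k\delta$. Since $T_H$ and $T_{H'}$ commute, $|T_Hf(x)-T_{H'}f(x)|\le2^{k+1}\alpha$ outside an event of probability $4k\delta$. The value $T_{H'}f(x)$ falls on each side of its median with probability at least $1/2$, and so
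\begin{equation}\label{conc}
\PP_R\{H:|T_Hf(x)-\tilde f(x)|>2^{k+1}\alpha\}\le8k\delta\qquad\text{for every }x.
\end{equation}

Now fix $x$ and $|h|\le R/2$. Let $H$ and $H'$ be independent and uniform in $B_{R/2}$ and $B_{R/(2k)}$, respectively. Interchanging the sums gives
\begin{equation}\label{id}
\sum_{m=0}^k(-1)^{k-m}\binom kmT_{H+mH'}f(x+mh)=\sum_{i=1}^ka_i\Delta^k_{h+iH'}f(x+iH).
\end{equation}
The vector $H+mH'$ has density at most $2^d$ with respect to $\PP_R$. By \eqref{conc}, $T_{H+mH'}f(x+mh)$ is within $2^{k+1}\alpha$ of $\tilde f(x+mh)$ outside an event of probability $2^{d+3}k\delta$. The vector $h+iH'$ is independent of $H$ and has density at most $(2k)^d$ with respect to $\PP_R$. Hence $(x+iH,h+iH')$ is bad with probability at most $(2^d+(2k)^d)\delta$. For small $\delta$, some pair $H,H'$ avoids all these $2k+1$ events. Then \eqref{id} gives $|\Delta_h^k\tilde f(x)|\le2^{2k+1}\alpha+2^k\alpha$, which proves \eqref{cor2}.

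Finally, let $B$ be a ball. Choose $N$ so that $|\tilde f|>N$ only on a subset of $B+B_{kR}$ of measure less than $|B_{R/2}|/k$. For each $x\in B$ there is then $h\in B_{R/2}$ with $|\tilde f(x+ih)|\le N$ for $1\le i\le k$. By \eqref{cor2}, $\tilde f$ is bounded on $B$.
\end{proof}

We use two classical facts about a cube $Q$ and polynomials $P$ of degree less than $k$. By the Whitney--Brudnyi theorem \cite{Br}, every $\varphi\in L_\infty(Q)$ satisfies
\[
\inf_P\|\varphi-P\|_{L_\infty(Q)}\le C\sup\{|\Delta_h^k\varphi(x)|:x,\,x+kh\in Q\}.
\]
By the Remez inequality \cite{BG} and equivalence of norms on polynomials, if $|P-a|\le\beta$ on half of $Q$, then $|\nabla P|\le C\beta|Q|^{-1/d}$ on $Q$.

\begin{lem}\label{L3}
There are $M_0\ge1$ and $c_1\in(0,1)$ with the following property. Let $g$ be $M_s^\#f$ or $f^\#$, let $\lambda>0$, $\mu=|\{g>\lambda\}|\in(0,\infty)$ and $R\ge M_0\mu^{1/d}$. Then
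\begin{equation}\label{star}
\PP_R\{H:G_H^{**}(\mu)\ge c_1\lambda\}\ge c_1 .
\end{equation}
If $g=M_s^\#f$, there is moreover a set $A_0$ with $|A_0|=c_1\mu$ such that
\begin{equation}\label{A0}
\PP_R\{H:G_H(x)>c_1\lambda\}>\delta\qquad\text{for all }x\in A_0 .
\end{equation}
\end{lem}

\begin{proof}
By the oscillation of $f$ on $Q$ we mean $\osc_s(f,Q)$ or the mean oscillation, according to the choice of $g$. The set $\{g>\lambda\}$ is the union of the cubes with oscillation greater than $\lambda$. All these cubes have side at most $\ell=\mu^{1/d}$. Let $A$ be the set \eqref{A} with $\alpha=\epsilon\lambda$, where $\epsilon\le1/8$ is chosen below, and let $M_0\ge4\sqrt d$.

Suppose first that $|A|\ge c\mu$ for a constant $c\in(0,1)$. Then \eqref{A0} holds for $c_1\le\min\{c,\epsilon\}$. To get \eqref{star}, take $A'\subset A$ of measure $c\mu$. The quantity $|A'\cap\{G_H>\alpha\}|$ is at most $|A'|$ and has mean at least $\delta|A'|$. So it is at least $\delta|A'|/2$ with probability at least $\delta/2$, and then $G_H^{**}(\mu)\ge c\delta\epsilon\lambda/2$.

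We may thus assume that $|A|\le\delta\mu$. Since $\mu\le|B_R|$, Lemma \ref{L2} provides $\tilde f$. Let $Q$ be a cube of side at most $\ell$, and let $Q^*$ be the concentric cube of side $R/(2\sqrt d)\ge2\ell$. By \eqref{cor2} and Whitney's theorem, $|\tilde f-P|\le C\epsilon\lambda$ a.e.\ on $Q^*$ for a polynomial $P$ of degree less than $k$.

As $|Q^*|>\mu$, the oscillation of $f$ on $Q^*$ is at most $\lambda$. Hence $|f-a|\le4\lambda$ on three quarters of $Q^*$ for some $a\in\R$. Also $|A|\le|Q^*|/4$, and $|f-\tilde f|\le\epsilon\lambda$ outside $A$. Thus $|P-a|\le C\lambda$ on half of $Q^*$, and so $|\nabla P|\le C\lambda/R$ on $Q^*$. If $a_Q$ is the value of $P$ at the centre of $Q$, then $|\tilde f-a_Q|\le C(\epsilon+M_0^{-1})\lambda$ a.e.\ on $Q$. Fix $\epsilon$ and $M_0$ so that this is at most $\lambda/8$. We obtain
\begin{equation}\label{key}
|f-a_Q|\le\lambda/4+|f-\tilde f|\chi_A\qquad\text{a.e. on }Q.
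\end{equation}

Let $g=M_s^\#f$. By \eqref{key}, every cube with oscillation greater than $\lambda$ has $|Q\cap A|\ge s|Q|$. Then \eqref{Vit} gives $|A|\ge3^{-d}s\mu$, and we are in the case already treated.

Let $g=f^\#$. Since $\int_Q|f-f_Q|\le2\int_Q|f-a_Q|$, every such cube has $\int_{Q\cap A}|f-\tilde f|\ge\lambda|Q|/4$. Hence $\lambda\mu\le4\cdot3^d\int_A|f-\tilde f|$. Suppose that the set $\KK=\{H:G_H^{**}(\mu)<3^{-d}\lambda/32\}$ has probability at least $3/4$. By \eqref{cor1}, $|f-\tilde f|\le4\,\EE_R(\chi_{\KK}(H)G_H)$ pointwise. As $|A|\le\mu$, this gives $\int_A|f-\tilde f|\le3^{-d}\lambda\mu/8$, a contradiction. So \eqref{star} holds.
\end{proof}

We now pass from the scale $\mu^{1/d}$ to an arbitrary scale $t$. For $h\ne0$ let
\[
S_h=\{x:0\le x\cdot h<|h|^2\},\qquad\Pi_h\varphi(x)=\sum_{i\in\Z}\varphi(x+ih).
\]
The slab $S_h$ is a fundamental domain for $\Z h$. Hence $\Pi_h$ is a contraction from $L_r(\R^d)$ to $L_r(S_h)$ for $0<r\le1$. By real interpolation \cite[Section 5.3]{BL},
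\begin{equation}\label{per}
\|\Pi_h\varphi\|_{L_{p,q}(S_h)}\lesssim\|\varphi\|_{p,q}\qquad(0<p<1,\ 0<q\le\infty),
\end{equation}
uniformly in $h$. The next proof uses an energy argument of the kind familiar from Kaufman's proof \cite{Ka} of Marstrand's projection theorem.

\begin{prop}\label{P}
There is $c_0\in(0,1)$ with the following property. Let $g,\lambda,\mu$ be as in Lemma \ref{L3}, let $t>0$ and $w=\min\{1,t\mu^{-1/d}\}$. There is a set $\HH\subset B_t\setminus\{0\}$ with $\PP_t(\HH)\ge c_0$ such that, for $h\in\HH$,
\begin{equation}\label{P1}
G_h^{**}(\mu)\ge c_0\lambda w^k .
\end{equation}
If $g=M_s^\#f$, then for $h\in\HH$ and $0\le\gamma\le c_0\lambda w^k$ we also have
\begin{gather}
\big|\{x\in S_h:\Pi_h(G_h-\gamma)_+(x)>c_0\lambda w^{k-1}\}\big|\ge c_0\mu w,\label{P2}\\
|\{G_h>c_0\lambda w^k\}|\ge c_0\mu w.\label{P3}
\end{gather}
\end{prop}

\begin{proof}
Let $n=\lceil M_0\mu^{1/d}/t\rceil\asymp1/w$. We apply Lemma \ref{L3} with $R=nt$ and $H=nh$. The coefficients of $(1+z+\dots+z^{n-1})^k$ are at most $n^{k-1}$, so
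\begin{equation}\label{tel}
G_{nh}(x)\le n^{k-1}\sum_{i=0}^{kn-1}G_h(x+ih).
\end{equation}
Thus $G_{nh}^{**}\le kn^kG_h^{**}$. For $g=f^\#$, \eqref{P1} now follows from \eqref{star}.

Let $g=M_s^\#f$ and $E_h=\{x\in A_0:G_{nh}(x)>c_1\lambda\}$. As in the proof of Lemma \ref{L3}, \eqref{A0} shows that $|E_h|\ge\delta|A_0|/2$ with probability at least $\delta/2$. For such $h$ we have $G_{nh}^{**}(\mu)\gtrsim\lambda$, which gives \eqref{P1}.

Put $W(h)=\sum_{i\in\Z}|A_0\cap(A_0+ih)|$ and $\eta=(\delta/8)^{1/d}$. A change of variables gives
\[
\EE_t\big(\chi_{\{|h|\ge\eta t\}}W(h)\big)\le|A_0|+\int_{A_0}\int_{A_0}V(x-y)\,dy\,dx,
\]
where
\[
V(z)=\sum_{i\ne0}\frac{\chi_{\{\eta t|i|\le|z|\le t|i|\}}}{|i|^d|B_t|}\lesssim\frac{|z|^{1-d}}t .
\]
Indeed, at most $2|z|/(\eta t)$ terms are non-zero, and each is at most $C|z|^{-d}$. Since $\int_{A_0}|x-y|^{1-d}dy\lesssim\mu^{1/d}$, the mean above is at most $C\mu/w$. Discard the $h$ with $|h|<\eta t$, and, by Chebyshev's inequality, a further set of probability at most $\delta/8$. This leaves a set $\HH$ of probability at least $\delta/4$ on which $|E_h|\gtrsim\mu$ and $W(h)\lesssim\mu/w$.

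Let $h\in\HH$ and $E_h'=S_h\cap(E_h+\Z h)$. By the Cauchy--Schwarz inequality,
\[
|E_h|^2=\Big(\int_{E_h'}\Pi_h\chi_{E_h}\Big)^2\le|E_h'|\int_{S_h}(\Pi_h\chi_{E_h})^2\le|E_h'|\,W(h),
\]
so $|E_h'|\gtrsim\mu w$. If $\gamma\le c_1\lambda n^{-k}/(2k)$, then \eqref{tel} shows that $\Pi_h(G_h-\gamma)_+>c_1\lambda n^{1-k}/2$ on $E_h$. By periodicity the same holds on $E_h'$, which proves \eqref{P2}. Finally, \eqref{P3} follows from \eqref{P2} with $\gamma=c_0\lambda w^k$, because $|\{x\in S_h:\Pi_h\varphi>0\}|\le|\{\varphi>0\}|$ for $\varphi\ge0$.
\end{proof}

\section{Proofs of the estimates in Theorems \ref{T1}, \ref{T2} and \ref{T4}}

Fix $t>0$, and let $\HH_j$ be the set from Proposition \ref{P} for $\lambda=\lambda_j$. For any numbers $x_j\ge0$,
\begin{equation}\label{av}
\|(x_j)\|_{\ell_q}\lesssim\sup_{|h|\le t}\big\|\big(x_j\chi_{\HH_j}(h)\big)\big\|_{\ell_q}.
\end{equation}
This is clear for $q=\infty$, and follows by averaging the $q$-th power otherwise. The following lemma adds up the levels when $p=1$.

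\begin{lem}\label{L4}
Let $\mu=\mu(M_s^\#f)$. Let $\BB$ be a set of indices, and let $0\le\alpha\le\alpha_j\le\beta_j\le\beta\le\infty$ for all $j\in\BB$. Then, for $|h|\le t$,
\[
\sum_{j\in\BB}b_j\chi_{\HH_j}(h)\lesssim\int_{c_0\alpha}^{2\beta}|\{G_h>\sigma\}|\,d\sigma .
\]
\end{lem}

\begin{proof}
Let $\varphi=\min\{(G_h-c_0\alpha)_+,\beta\}$ and $j\in\BB$. Wherever $\Pi_h(G_h-c_0\alpha)_+>c_0\beta_j$, we also have $\Pi_h\varphi>c_0\beta_j$. Indeed, either no term of the series is truncated, or one term of $\Pi_h\varphi$ equals $\beta$. So for $h\in\HH_j$, \eqref{P2} gives $|\{x\in S_h:\Pi_h\varphi>c_0\beta_j\}|\ge c_0\mu_jw_j$. By Lemma \ref{L1}(a), the sum is at most $C\|\Pi_h\varphi\|_{L_1(S_h)}=C\|\varphi\|_{L_1}$, and $\|\varphi\|_{L_1}$ does not exceed the stated integral.
\end{proof}

\begin{proof}[Proof of \eqref{main}]
Note first that \eqref{P3}, Lemma \ref{L1}(a) and \eqref{av} give, for $\mu=\mu(M_s^\#f)$ and \emph{all} $p$ and $q$,
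\begin{equation}\label{tail}
\big\|\big(\lambda_j\mu_j^{1/p}\big)_{\mu_j\le t^d}\big\|_{\ell_q}\lesssim\omega_k(f,t)_{p,q}.
\end{equation}

\textsc{Case 1: $p>1$}, with either maximal function. For $h\in\HH_j$, \eqref{P1} shows that $|\{u>0:G_h^{**}(u)>c_0\alpha_j/2\}|\ge\mu_j$. By Lemma \ref{L1}(a) and Hardy's inequality,
\[
\big\|\big(\alpha_j\mu_j^{1/p}\chi_{\HH_j}(h)\big)\big\|_{\ell_q}\lesssim\|G_h^{**}\|_{p,q}\lesssim\|G_h\|_{p,q}.
\]
Now apply \eqref{av}.

\textsc{Case 2: $p<1$.} By \eqref{P2} with $\gamma=0$, Lemma \ref{L1}(a) and \eqref{per},
\[
\big\|\big(\beta_j(\mu_jw_j)^{1/p}\chi_{\HH_j}(h)\big)\big\|_{\ell_q}\lesssim\|\Pi_hG_h\|_{L_{p,q}(S_h)}\lesssim\|G_h\|_{p,q}.
\]
Since $\beta_j(\mu_jw_j)^{1/p}=\lambda_j\mu_j^{1/p}w_j^\kappa$, we conclude by \eqref{av}.

\textsc{Case 3: $p=q=1$.} Use Lemma \ref{L4} with $\alpha=0$, $\beta=\infty$, and then \eqref{av}.

\textsc{Case 4: $p=1$, $q<1$, $k\ge d$.} The terms with $\mu_j\le t^d$ are covered by \eqref{tail}. The other terms $t^k\lambda_j\mu_j^{1-k/d}$ form a lacunary sequence, so their $\ell_q$ quasi-norm is comparable to their supremum. By Case 3, this is at most $C\omega_k(f,t)_{1,1}\lesssim\omega_k(f,t)_{1,q}$.
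\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume that $\EE_tG_h^{**}(\tau)<\infty$. Take any $\gamma>2c_0^{-1}\EE_tG_h^{**}(\tau)$. The set $\KK=\{h\in B_t:G_h^{**}(\tau)\le\gamma\}$ has probability at least $1-c_0/2$, so $\PP_t(\KK\cap\HH_j)\ge c_0/2$ for all $j$. For $h\in\KK$ we have $G_h^*(\tau)\le\gamma$, whence
\[
\int_\gamma^\infty|\{G_h>\sigma\}|\,d\sigma=\int_0^\tau(G_h^*-\gamma)_+\le\tau\gamma .
\]
Let $\BB=\{j:\alpha_j\ge\gamma/c_0\}$. Apply Lemma \ref{L4} with $\alpha=\gamma/c_0$ and $\beta=\infty$, and integrate over $\KK$. This gives $\sum_{j\in\BB}b_j\lesssim\tau\gamma$. By lacunarity, $\sum_{j\notin\BB}\alpha_j\le2\gamma/c_0$. Therefore
\[
\int_0^\tau\Psi_{\mu,t}\le\sum_{j\in\BB}b_j+\tau\sum_{j\notin\BB}\alpha_j\lesssim\tau\gamma,
\]
which proves \eqref{maj}. The Hardy--Littlewood--P\'olya principle \cite[Chapter 2, Section 4]{BS} and Minkowski's inequality now give $\|\Psi_{\mu,t}\|_{\bar X}\le C\|\EE_tG_h^*\|_{\bar X}\le C\omega_k(f,t)_X$.
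\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{T4}]
Put $y_m(h)=2^m|\{G_h>c_02^m\}|$, so that $\|y(h)\|_{\ell_q}\asymp\|G_h\|_{1,q}$. By Lemma \ref{L4},
\begin{equation}\label{win}
\sum_{j\in\BB}b_j\chi_{\HH_j}(h)\lesssim\sum_{m=m_0}^{m_1}y_m(h)\qquad\text{if }2^{m_0}\le\alpha_j\le\beta_j\le2^{m_1}\text{ for all }j\in\BB .
\end{equation}

\textsc{Case 1: $q>1$.} Let $L_j=\log_2(\beta_j/\alpha_j)$, which is non-negative and non-increasing in $j$. Take
\begin{equation}\label{Dj}
D_j=\{m\in\Z:\alpha_j\le2^m<2\sqrt{\alpha_j\beta_j}\}.
\end{equation}
Then $L_j+2\lesssim\#D_j\le2+L_j/2$. The set $D_j$ is admissible, because $(2+L/2)2^{-L/2}\le2$ for $L\ge0$.

Fix $m$ and let $\BB=\{j:m\in D_j\}$. If $i<j$ belong to $\BB$, then $\alpha_j<2\sqrt{\alpha_i\beta_i}$ and $\beta_j\ge\beta_i$, so $L_j\ge L_i/2-1$. Hence there is an integer $L$ with $L_j+2\le L\lesssim\#D_j$ for all $j\in\BB$. Apply \eqref{win} with $m_0=m-L$ and $m_1=m+L$, and average over $h$. With $\bar y=\EE_ty(h)$, we get
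\[
\sum_j\frac{b_j}{\#D_j}\chi_{D_j}(m)\lesssim\frac1L\sum_{|m'-m|\le L}\bar y_{m'} .
\]
The discrete Hardy--Littlewood maximal operator is bounded on $\ell_q$, so $\Lambda_q(\mu,t)\lesssim\|\bar y\|_{\ell_q}\lesssim\omega_k(f,t)_{1,q}$.

\textsc{Case 2: $q\le1$.} Let $I_j=[u_j,v_j]\cap\Z$, where $u_j=\lceil\log_2\alpha_j\rceil$ and $v_j=\lceil\log_2\beta_j\rceil$. Both endpoints increase strictly with $j$, and every one-point subset of $I_j$ is admissible.

Split the indices into finite blocks $\BB_\nu$ as follows. Going upwards from a fixed index, the block that starts at $j$ consists of all $i\ge j$ with $u_i\le v_j$. Going downwards from the preceding index, the block that ends at $j$ consists of all $i\le j$ with $v_i\ge u_j$. The intervals $I_j$ of one block have a common point, which we take as $D_j$ for all $j$ in the block. In each direction, the unions $\bigcup_{j\in\BB_\nu}I_j$ of non-adjacent blocks are disjoint. So the intervals $J_\nu$, obtained by extending these unions by one point to the left, have bounded overlap.

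Let $Y_\nu=\sum_{j\in\BB_\nu}b_j$ and $Z_\nu(h)=\sum_{j\in\BB_\nu}b_j\chi_{\HH_j}(h)\le Y_\nu$. Then $\EE_tZ_\nu^q\ge Y_\nu^{q-1}\EE_tZ_\nu\ge c_0Y_\nu^q$. By \eqref{win},
\[
\Lambda_q(\mu,t)^q\le\sum_\nu Y_\nu^q\lesssim\EE_t\sum_\nu\sum_{m\in J_\nu}y_m(h)^q\lesssim\omega_k(f,t)_{1,q}^q .\qedhere
\]
\end{proof}

\section{Proofs of the optimality assertions}

Let $K=[\frac18,\frac12]\times[-\frac12,\frac12]^{d-1}$. A \emph{profile} is a function $\varphi$ that vanishes outside $(-1,1)^d$ and satisfies $|\varphi|\le1$ and $\varphi=\pm1$ on $\pm K$. Convex combinations of profiles are profiles. Since $|K|=3/8>s$, on the cube $(-\frac12,\frac12)^d$ a profile has $\osc_s\ge1$ and mean oscillation at least $3/4$.

\begin{lem}\label{L5}
There are profiles $\psi$ and $\psi_\varepsilon\in C^\infty$, $0<\varepsilon\le1$, with the following property. Let $\tau>0$, $w=\min\{1,\tau\}$ and $|h|\le\tau$. Then there are sets $U$ and $U_\varepsilon$ such that, a.e.,
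\begin{align}
|\Delta_h^k\psi|&\lesssim w^{k-1}\chi_U,&|U|&\lesssim w,\label{sp1}\\
|\Delta_h^k\psi_\varepsilon|&\lesssim w^k\varepsilon^{-1}\chi_{U_\varepsilon},&|U_\varepsilon|&\lesssim\varepsilon\qquad(w/4\le\varepsilon\le1).\label{sp2}
\end{align}
\end{lem}

\begin{proof}
We use a box spline; see \cite{BHR}. Choose $v_1,\dots,v_{k-1}$ with $\sum|v_i|\le1/32$ so that any $d$ of the vectors $e_1,\dots,e_d,v_1,\dots,v_{k-1}$ are linearly independent. Let $\sigma_v$ be the uniform probability measure on the segment $[0,v]$. Put
\[
\psi_+=\chi_{K'}*\sigma_{v_1}*\dots*\sigma_{v_{k-1}},\qquad K'=[\tfrac1{16},\tfrac58]\times[-\tfrac58,\tfrac58]^{d-1},
\]
and $\psi(x)=\psi_+(x)-\psi_+(-x)$. Let $\psi_\varepsilon=\psi*\rho_\varepsilon$, where $\rho\ge0$ is an even mollifier supported in $B_{1/32}$. All these functions are profiles.

Up to a translation and a constant factor, $\psi_+$ is a convolution of $d+k-1$ measures $\sigma_v$, any $d$ of whose directions span $\R^d$. We have $\partial_v\sigma_v=\delta_0-\delta_v$, so each differentiation removes one factor. Hence the derivatives of $\psi$ of order $k-1$ are finite linear combinations of characteristic functions of parallelepipeds. Let $\Sigma$ be the union of their boundaries. Then $\psi\in W^{k-1}_\infty$, and $\psi$ is locally a polynomial of degree less than $k$ outside $\Sigma$. The $r$-neighbourhood of $\Sigma$ has measure $O(r)$ for bounded $r$.

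For $\tau\ge1$ both estimates are trivial. Let $\tau<1$. Then $|\Delta_h^k\psi|\lesssim|h|^{k-1}$, and $\Delta_h^k\psi$ vanishes outside the $k|h|$-neighbourhood of $\Sigma$. This is \eqref{sp1}. Similarly, $|\nabla^k\psi_\varepsilon|\lesssim\varepsilon^{-1}$, and $\nabla^k\psi_\varepsilon$ vanishes outside the $\varepsilon$-neighbourhood of $\Sigma$. As $|h|\le4\varepsilon$, \eqref{sp2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For each interval $[2^n,2^{n+1})$ that contains some $\mu_j$, select the largest such $j$. Let $J$ be the set of selected indices. Then
\begin{equation}\label{thin}
\sum_{i\in J,\ i\ge j}\mu_i\le4\mu_j ,
\end{equation}
and if $\mu_j>0$, there is $i\in J$ with $i\ge j$ and $\mu_i>\mu_j/2$. Put $\ell_j=\mu_j^{1/d}$. Choose a locally finite family of disjoint cubes $Q_j=x_j+\ell_j(-1,1)^d$, $j\in J$. For any profiles $\varphi_j$, let
\begin{equation}\label{F}
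F(x)=\sum_{j\in J}2\lambda_j\,\varphi_j\Big(\frac{x-x_j}{\ell_j}\Big).
\end{equation}
For $i\in J$ we have $M_s^\#F\ge2\lambda_i$ and $F^\#\ge3\lambda_i/2$ on a cube of measure $\mu_i$. This gives the lower bounds for the level sets. The set $\{|F|>\lambda_j\}$ lies in the union of the $Q_i$ with $i\ge j$. So the upper bound in \eqref{lev} follows from \eqref{weak} and \eqref{thin}. The bound for $\|F\|_{p,q}$ is Lemma \ref{L1}(b).

Replacing the $\mu_j$ by comparable numbers changes $\Phi_{p,q}$ and $\|\Psi_{\mu,t}\|_{\bar X}$ by bounded factors. Hence the lower bounds in (i)--(iii) follow from \eqref{lev}, \eqref{main} and Theorem \ref{T2}. It remains to prove the upper bounds. Let $|h|\le t$.

For $F_1$ take $\varphi_j=\psi_1$. Since $|\Delta_z^k\psi_1|\lesssim\min\{1,|z|\}^k$,
\[
|\Delta_h^kF_1(x)|\lesssim\sum_{i=0}^k\Theta(x+ih),\qquad\Theta=\sum_{j\in J}\alpha_j\chi_{Q_j}.
\]
By \eqref{thin}, $|\{\Theta>\sigma\}|\le2^{d+2}|\{\Psi_{\mu,t}>\sigma\}|$ for all $\sigma>0$, so $\|\Theta\|_X\lesssim\|\Psi_{\mu,t}\|_{\bar X}$. For $p\ge1$, Lemma \ref{L1}(b) gives $\|\Theta\|_{p,q}\lesssim\Phi_{p,q}(\mu,t)$. This proves (i) and (ii).

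For $F_2$ take $\varphi_j=\psi$. By \eqref{sp1} with $\tau=t/\ell_j$, we have $|\Delta_h^kF_2|\lesssim\sum_j\beta_j\chi_{U_j}$ with $|U_j|\lesssim\mu_jw_j$. Lemma \ref{L1}(b) now gives (iii).
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{T4}]
Let $(D_j)$ be admissible sets that attain $\Lambda_q(\mu,t)$ up to a factor $2$. Define $F$ by \eqref{F} with
\[
\varphi_j=\frac1{\#D_j}\sum_{m\in D_j}\psi_{\varepsilon_{j,m}},\qquad\varepsilon_{j,m}=\frac{\alpha_j}{2^m\,\#D_j}\in[w_j/4,1].
\]
Place the cubes $Q_j$ at mutual distances greater than $2kt$. Then \eqref{lev} holds as before. For $|h|\le t$, the $k$-th differences of the terms of \eqref{F} have disjoint supports. By \eqref{sp2}, the difference of the $j$-th term is at most
\[
C\sum_{m\in D_j}2^m\chi_{U_{j,m}},\qquad\text{where}\quad|U_{j,m}|\lesssim\mu_j\varepsilon_{j,m}=2^{-m}\frac{b_j}{\#D_j}.
\]
Thus $|\Delta_h^kF|\lesssim\sum_m2^m\chi_{V_m}$, where $V_m=\bigcup_jU_{j,m}$ and $2^m|V_m|\lesssim\sum_jb_j\chi_{D_j}(m)/\#D_j$. Lemma \ref{L1}(b) completes the proof.
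\end{proof}

\begin{proof}[Proof that \eqref{main} fails without \eqref{R}]
By \eqref{lev} and the converse in Theorem \ref{T4}, it suffices to show that $\Phi_{1,q}(\mu,t)/\Lambda_q(\mu,t)$ is unbounded. Take $\lambda_j=2^j$.

Let $q>1$. Put $\mu_j=1$ for $j\le0$ and $\mu_j=0$ for $j>0$. For small $t$ we have $b_j=2^jt^k$ and $\Phi_{1,q}\asymp t^k$. The sets \eqref{Dj} give $\Lambda_q\lesssim t^k(\log\frac1t)^{1/q-1}$.

Let $q<1$ and $k<d$. Put $\mu_j=1$ for $j\le0$, $\mu_j=2^{-jd/(d-k)}$ for $1\le j\le N$, and $\mu_j=0$ for $j>N$. If $t$ is small enough in terms of $N$, then $b_j=t^k$ for $1\le j\le N$, and these indices have a common admissible singleton. Hence $\Lambda_q\lesssim Nt^k$, while $\Phi_{1,q}\ge N^{1/q}t^k$.
\end{proof}

\section{Proofs of Corollaries \ref{C1}, \ref{C2} and Theorem \ref{T5}}

In this section $\lambda_j=2^j$.

\begin{proof}[Proof of Corollary \ref{C1}]
Let $\mu=\mu(g)$. Since $g^*\le\sum_j2^j\chi_{(0,\mu_j)}$, Lemma \ref{L1}(b) gives
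\[
\|g^*\chi_{(0,t^d)}\|_{p,q}\lesssim\big\|\big(2^j\min\{\mu_j,t^d\}^{1/p}\big)\big\|_{\ell_q}.
\]
If $\kappa\le d/p$, the right-hand side is at most $\Phi_{p,q}(\mu,t)$, and the last assertion follows from \eqref{main}.

In general, the terms with $\mu_j\le t^d$ are controlled by \eqref{tail}, which for $g=f^\#$ is part of \eqref{main}. The other terms contribute at most $Ct^{d/p}\sup\{2^j:\mu_j>t^d\}$. For each such $j$, \eqref{tail} with $q=\infty$ at the scale $u=\mu_j^{1/d}>t$ gives $2^j\lesssim u^{-d/p}\omega_k(f,u)_{p,\infty}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Take $s=2^{-d-3}$ and $g=M_s^\#f$. We need the known estimate (cf.\ \cite{JT,Le})
\begin{equation}\label{Ler}
f^*(u)-f^*(2u)\le2g^*(u/2),
\end{equation}
whose proof we recall. Assume that $f^*(u)>f^*(2u)$, and let $E=\{|f|\ge f^*(u)\}$ and $E'=\{|f|>f^*(2u)\}$. Then $E\subset E'$, $|E|\ge u$ and $|E'|\le2u$. Consider the maximal dyadic cubes with $|Q\cap E'|>2^{-d-1}|Q|$. They cover $E'$ up to a null set, have total measure at most $2^{d+2}u$, and satisfy $|Q\cap E'|\le|Q|/2$. Those with $|Q\cap E|<s|Q|$ contain a part of $E$ of measure at most $u/2$. So the others have total measure at least $u$. On each of them $\osc_s(f,Q)\ge(f^*(u)-f^*(2u))/2$, and \eqref{Ler} follows.

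Since $f^*(\infty)=0$, \eqref{Ler} gives $f^*(u)\le2\sum_{i\ge-1}g^*(2^iu)$. Let $\phi(u)=\min\{u^{1/p},t^\kappa u^{1/r}\}$. Then $2^{1/r}\phi(u)\le\phi(2u)\le2^{1/p}\phi(u)$, and summing a geometric series gives
\[
\|\phi f^*\|_{L_q(du/u)}\lesssim\|\phi g^*\|_{L_q(du/u)}\lesssim\big\|\big(2^j\phi(\mu_j)\big)\big\|_{\ell_q}=\Phi_{p,q}(\mu,t),\qquad\mu=\mu(g).
\]
In the second step we used that $g^*\le2^{j+1}$ on $[\mu_{j+1},\mu_j)$. It remains to apply \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
For $\kappa\le d/p$, the functional $\Phi_{p,q}$ is monotone in $\mu$, so \eqref{c1} is necessary by \eqref{main}. For $\kappa>d/p$, \eqref{c2} is necessary by Corollary \ref{C1}.

For sufficiency, constants may depend on $A$. Put $\ell_j=|\{g>2^j\}|^{1/d}$. It is enough to find a non-increasing sequence $r_j\ge\ell_j$ with
\begin{equation}\label{goal}
\Phi_{p,q}\big((r_j^d),t\big)\lesssim\omega(t)\qquad(t>0).
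\end{equation}
Indeed, letting $t\to\infty$ gives $(2^jr_j^{d/p})\in\ell_q$, and in particular $r_j\to0$. Theorem \ref{T3} with $\mu_j=2r_j^d$ then provides $F\in L_{p,q}$, and $f=2F$ has the required properties, for either maximal function. If $\kappa\le d/p$, we take $r_j=\ell_j$.

Let $\kappa>d/p$, $\theta(u)=u^{-d/p}\omega(u)$ and $\Omega(t)=\max_{u\ge t}\theta(u)$. Both functions are continuous and tend to $0$ at infinity. We ignore the indices with $\ell_j=0$, for which we set $r_j=0$. By \eqref{c2} and Lemma \ref{L1}(a),
\begin{equation}\label{H}
\big\|\big(2^j\ell_j^{d/p}\big)_{\ell_j\le t}\big\|_{\ell_q}\lesssim t^{d/p}\Omega(t),\qquad\text{and so}\qquad2^j\lesssim\Omega(\ell_j).
\end{equation}
The open set $\{\theta<\Omega\}$ is a disjoint union of bounded intervals $(a,b)$. On each of them $\Omega=\theta(b)$, and $\theta(a)=\theta(b)$ if $a>0$. Call such an interval \emph{long} if $b>2a$. We have two properties.
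\begin{enumerate}[(a)]
\item If $u$ lies in no long interval, then $u^{d/p}\Omega(u)\le2^{d/p}\omega(u)$.
\item If a long interval $(a',b')$ lies to the left of a long interval $(a,b)$, then $\omega(b')\le\omega(a)\le2^{-d/p}\omega(b)$.
\end{enumerate}
Set $r_j=b$ if $\ell_j$ lies in a long interval $(a,b)$, and $r_j=\ell_j$ otherwise. This sequence is non-increasing, and $\Omega(r_j)=\Omega(\ell_j)$. By \eqref{H} and (a),
\begin{equation}\label{H3}
2^jr_j^{d/p}\lesssim\omega(r_j).
\end{equation}

We split the terms of \eqref{goal} into three groups. First, the terms with $r_j>t$ are $2^jr_j^{d/p}(t/r_j)^\kappa$. They form a lacunary sequence, and each is at most $C\omega(t)$ by \eqref{H3} and the monotonicity of $t^{-\kappa}\omega(t)$.

Second, consider the terms with $r_j=\ell_j\le t$. The supremum $t'\le t$ of these $\ell_j$ lies in no long interval. By \eqref{H} and (a), their $\ell_q$ quasi-norm is at most $C\omega(t')\le C\omega(t)$.

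Third, consider the terms with $\ell_j<r_j\le t$. Those coming from one long interval $(a,b)$ form a lacunary sequence, so by \eqref{H3} they contribute at most $C\omega(b)$. By (b), the sum over all long intervals with $b\le t$ is at most $C\omega(t)$. This proves \eqref{goal}.
\end{proof}

\end{document}
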